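\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{introremark}{Remark}

\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\newcommand{\wt}{\widetilde}
\newcommand{\ts}{\tilde s}
\newcommand{\te}{\tilde e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Canakci}{\c{C}anak\c{c}\i}

\begin{document}

\title{Extensions for gentle algebras by cutting vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by linear algebra, of the theorem of \Canakci, Pauksztello and Schroll which describes a basis of extensions, with their middle terms, between string and quasi-simple band modules over a gentle algebra.
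\end{abstract}

\maketitle

\section*{Introduction}

Gentle algebras are among the few tame algebras whose representation theory can be written down in full, and they serve as a testing ground in cluster theory and in the study of Fukaya categories of surfaces. Their indecomposable modules are the string and band modules \cite{BR,WW}, and the homomorphisms between these have been known since the work of Crawley-Boevey \cite{CB} and Krause \cite{Krause}.

Extensions took longer. Schr\"oer \cite{Schroer} constructed the \emph{arrow} and \emph{overlap extensions} between string modules, and Zhang \cite{Zhang} showed that they detect the non-vanishing of $\Ext^1$. That they form a basis was proved for Jacobian algebras of unpunctured surfaces in \cite{CS}, and for all gentle algebras, with band modules included, by \Canakci, Pauksztello and Schroll \cite{CPS}. Their proof takes place in the derived category. It rests on the classification of indecomposable complexes \cite{BM}, on a basis of the morphisms between them \cite{ALP} and on a calculus of mapping cones \cite{Cones,Addendum}, followed by an analysis of each type of morphism. A second proof for string modules, due to Br\"ustle, Douville, Mousavand, Thomas and Y\i ld\i r\i m \cite{BDMTY}, enlarges the algebra, computes $\Hom(X,\tau Y)$ and applies Auslander--Reiten duality.

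In this paper we obtain all five theorems of \cite{CPS} directly from the description of $\Ext^1$ by cocycles. We use no resolutions, no Auslander--Reiten duality and no previously known basis of homomorphisms, and overlaps which wind several times round a band need no separate treatment.

We now state the results; the terminology is explained in Section~\ref{sec:background}. Throughout, $\kk$ is an algebraically closed field and $\Lambda=\kk Q/I$ is a gentle algebra. An overlap for $\Ext^1_\Lambda(M,N)$ is a pair of decompositions
\[
v=v_L\bar BmAv_R,\qquad w=w_LDm\bar Cw_R
\]
of the words of $M$ and $N$, as in Definition~\ref{def:extensions}. If $M=B(c,\lambda)$ is a band module, then $v={}^\infty c^\infty$, and for each overlap we rotate $c$ so that $mAv_R=ccc\cdots$. Likewise, if $N=B(b,\mu)$, then $w={}^\infty b^\infty$ and we rotate $b$ so that $m\bar Cw_R=bbb\cdots$.

\begin{introtheorem}\label{thm:A}
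For strings $v$ and $w$, the arrow and overlap extensions form a basis of $\Ext^1_\Lambda(M(v),M(w))$.
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
For a string $v$ and a band $b$, the space $\Ext^1_\Lambda(M(v),B(b,\mu))$ has a basis consisting of one extension for each overlap, of the form
\[
0\to B(b,\mu)\to M(v_L\bar B\,b\,mAv_R)\to M(v)\to0.
\]
\end{introtheorem}

\begin{introtheorem}\label{thm:C}
For a band $c$ and a string $w$, the space $\Ext^1_\Lambda(B(c,\lambda),M(w))$ has a basis consisting of one extension for each overlap, of the form
\[
0\to M(w)\to M(w_LD\,c\,m\bar Cw_R)\to B(c,\lambda)\to0.
\]
\end{introtheorem}

\begin{introtheorem}\label{thm:D}
If $(b,\mu)$ and $(c,\lambda)$ are inequivalent, then $\Ext^1_\Lambda(B(c,\lambda),B(b,\mu))$ has a basis consisting of one extension for each overlap, of the form
\[
0\to B(b,\mu)\to B(d,X)\to B(c,\lambda)\to0.
\]
Here $bc=d^t$ for a band $d$, and $X$ is the companion matrix of $T^t+\lambda\mu$. If $\kk$ contains a primitive $t^{\it th}$ root of unity $\omega$, then $B(d,X)\cong\bigoplus_{r=1}^tB(d,\omega^r\sqrt[t]{-\lambda\mu})$.
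\end{introtheorem}

\begin{introtheorem}\label{thm:E}
The space $\Ext^1_\Lambda(B(b,\mu),B(b,\mu))$ has a basis consisting of one extension as in Theorem~\ref{thm:D} for each overlap, together with the Auslander--Reiten sequence
\[
0\to B(b,\mu)\to B(b,J_2(\mu))\to B(b,\mu)\to0,
\]
where $J_2(\mu)$ is the Jordan block of size two.
\end{introtheorem}

\begin{introremark}
In \cite{CPS} the middle terms are listed in cases, according to the length of $m$. Those cases are recovered by substituting $b=m\bar Cb_Rb_LD$ if $m$ is a proper subword of $b$, and $bm=b^{k+1}b_2$ if $m=b^kb_2$, and similarly for $c$. The proviso $m\ne b$ in \cite[Theorem E]{CPS} excludes the matching of ${}^\infty b^\infty$ with itself, which is not an overlap in our sense.

Theorem~\ref{thm:D} differs from its counterpart in two details. First, we measure both parameters in the direction in which $m$ is read. This gives $-\lambda\mu$; the expression $\pm\lambda\mu^{-1}$ in \cite{CPS} corresponds to measuring $\mu$ in the opposite direction. Second, we allow the characteristic to divide $t$, in which case $\omega$ does not exist; see Example~\ref{ex:square}.
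\end{introremark}

The strategy is as follows. Each vertex of $Q$ can be cut into two \emph{sides} in such a way that the relations are exactly the paths of length two which survive the cut. This produces a Nakayama algebra $\wt\Lambda$ with radical square zero. In Section~\ref{sec:basis} we compare $\Ext^1_\Lambda$ with $\Ext^1_{\wt\Lambda}$. The arrow extensions are those which remain non-split over $\wt\Lambda$, and the rest of the basis is read off from a graph whose components are paths and cycles. Theorem~\ref{thm:A} follows in Section~\ref{sec:strings}. In Section~\ref{sec:bands} we find the middle terms for bands by regluing two sides with a $2\times2$ matrix and sliding that matrix along the overlap.

Several ingredients have predecessors. The sides are a form of the sign functions of Butler and Ringel \cite{BR}. The components of $\wt\Lambda$ are essentially the $\rho$-blocks which Gei\ss, Labardini-Fragoso and Schr\"oer \cite[\S4]{GLFS} use to reduce module schemes to schemes of complexes; see also Carroll and Weyman \cite{CW}. Graphs of pairs of basis vectors underlie the descriptions of homomorphisms in \cite{CB,Krause}, and Carroll \cite{Carroll} uses a related graph to compute extensions between generic modules. The view of a middle term as the smoothing of a crossing is that of \cite{CS}. Our contribution is to combine these through the sequence \eqref{eq:sequence} and Lemma~\ref{lem:slide}.

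\section{Background}\label{sec:background}

\subsection{Gentle algebras}
Modules are finite-dimensional representations $M=(M_x,M_a)$ of $(Q,I)$. An arrow $a$ goes from $s(a)$ to $e(a)$, and paths are read from right to left. The finite-dimensional algebra $\Lambda=\kk Q/I$ is \emph{gentle} if the following hold: $I$ is generated by paths of length two; at most two arrows start, and at most two end, at each vertex; if two arrows start at $e(a)$, then exactly one of their composites with $a$ lies in $I$; and the same is true if two arrows end at $s(a)$.

Give each vertex $x$ two \emph{sides}, $(x,+)$ and $(x,-)$, and write $\sigma^*$ for the side opposite to $\sigma$.

\begin{lemma}\label{lem:sides}
One can let each arrow $a$ start at a side $\ts(a)$ of $s(a)$ and end at a side $\te(a)$ of $e(a)$ so that
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item at most one arrow starts, and at most one ends, at each side;
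\item a path $a'a$ of length two lies in $I$ if and only if $\ts(a')=\te(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a vertex and put its outgoing arrows on different sides. If there are none, put its incoming arrows on different sides. Otherwise choose an outgoing arrow $a'$, and put an incoming arrow $a$ on the side of $a'$ if $a'a\in I$ and on the opposite side if not. Gentleness gives (S1), and gives (S2) for the other outgoing arrow.
\end{proof}

We fix such a choice from now on.

\subsection{String and band modules}
A \emph{letter} is an arrow $a$ or a formal inverse $\bar a$. A \emph{string} is a walk in these letters with no subword $a\bar a$ or $\bar aa$, and no subword which lies in $I$ or is inverse to an element of $I$. There is also a trivial string at each vertex. By Lemma~\ref{lem:sides}, a walk is a string exactly when any two consecutive letters meet their common vertex on opposite sides. A \emph{band} is a nontrivial closed string which is not a proper power and all of whose powers are strings. We write ${}^\infty b^\infty$ for the word $\cdots bbb\cdots$.

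The \emph{diagram} of a string $v$ is a line with one \emph{node} for each vertex visited by $v$, counted with repetition, and one directed \emph{edge} for each letter. The nodes are a basis of the string module $M(v)$. An edge from $i$ to $i'$ labelled $a$ means that $ai=i'$, and arrows act as zero otherwise. Multiplying edges by nonzero scalars does not change the isomorphism class.

The diagram of a band $b$ is a cycle. For $X\in\GL_t(\kk)$, the band module $B(b,X)$ has a copy of $\kk^t$ at each node and an isomorphism on each edge, with \emph{monodromy} $X$. The monodromy is the composite of these isomorphisms along $b$, from right to left, those on inverse letters being inverted. Only its conjugacy class matters. For $t=1$ and $X=\mu\in\kk^*$ we obtain the \emph{quasi-simple} band module $B(b,\mu)$, whose nodes we again regard as basis vectors. The pair $(b,\mu)$ is \emph{equivalent} to its rotations and to those of $(\bar b,\mu^{-1})$; equivalent pairs give isomorphic modules, which we identify.

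Let $i$ be a node over $x$ and let $\sigma$ be a side of $x$. At most one edge meets $i$ on the side $\sigma$. We put
\[
\eps(i,\sigma)=\begin{cases}1&\text{if this edge leaves $i$},\\-1&\text{if this edge enters $i$},\\0&\text{if there is no such edge}.\end{cases}
\]

\subsection{Arrow and overlap extensions}
For the rest of the paper $M$ is $M(v)$ or $B(c,\lambda)$, and $N$ is $M(w)$ or $B(b,\mu)$. In the band cases we set $v={}^\infty c^\infty$ and $w={}^\infty b^\infty$. Either word may be replaced by its inverse, the parameter of a band then being inverted too.

\begin{definition}[{\cite{Schroer}, \cite[Definition 3.1]{CPS}}]\label{def:extensions}\leavevmode
\begin{enumerate}
\item If $v$ and $w$ are finite, $a$ is an arrow and $wav$ is a string, then the canonical sequence $0\to M(w)\to M(wav)\to M(v)\to0$ is an \emph{arrow extension}.
\item An \emph{overlap} is a pair of decompositions $v=v_L\bar BmAv_R$ and $w=w_LDm\bar Cw_R$,
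\[
v_L\xrightarrow{\ B\ }m\xleftarrow{\ A\ }v_R,\qquad\qquad w_L\xleftarrow{\ D\ }m\xrightarrow{\ C\ }w_R,
\]
where $m$ is a finite, possibly trivial, string. Each of $A,B,C,D$ is an arrow, or is absent because the word stops there. We require that
\begin{enumerate}[label=(\roman*)]
\item at least one of $A,C$ exists, and at least one of $B,D$ exists;
\item if $m$ is trivial, then $CA,DB\in I$ and $DA,CB\notin I$ whenever these arrows exist.
\end{enumerate}
We identify overlaps which differ by inverting both words, or by shifting an infinite word through whole periods. If $v$ and $w$ are finite, the \emph{overlap extension} is
\begin{equation}\label{eq:overlap}
0\to M(w)\xrightarrow{\binom{\iota}{\iota'}}M(u)\oplus M(u')\xrightarrow{(\pi,\,-\pi')}M(v)\to0,
\end{equation}
where $u=w_LDmAv_R$ and $u'=v_L\bar Bm\bar Cw_R$. The maps $\iota,\iota',\pi,\pi'$ are the identity on the nodes of $w_LDm$, $m\bar Cw_R$, $mAv_R$, $v_L\bar Bm$ respectively, and zero on the other nodes.
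\end{enumerate}
\end{definition}

In (ii), the conditions $DA,CB\notin I$ only say that $u$ and $u'$ are strings. Each of the four subwords just listed gives a quotient of the source and a submodule of the target, so the four maps are homomorphisms. The sequence \eqref{eq:overlap} is exact because $\pi\iota=\pi'\iota'$, the first map is injective, the second is surjective, and the dimensions add up.

\subsection{Cocycles and extensions}
A \emph{cocycle} is a family of linear maps $\xi_a\colon M_{s(a)}\to N_{e(a)}$, one for each arrow, such that $N_{a'}\xi_a+\xi_{a'}M_a=0$ for every path $a'a\in I$ of length two. It defines an extension $0\to N\to E_\xi\to M\to0$, where $E_\xi$ is the space $M\oplus N$ on which $a$ acts by $M_a+N_a+\xi_a$. Conversely, an extension with middle term $E$ and a vertexwise linear section $\rho\colon M\to E$ has the cocycle $E_a\rho-\rho M_a$. In this way $\Ext^1_\Lambda(M,N)$ is the quotient of the space $Z$ of cocycles by the subspace of \emph{coboundaries} $(N_af_{s(a)}-f_{e(a)}M_a)_a$, where $f_x\in\Hom_\kk(M_x,N_x)$.

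\section{Determining a basis of cocycles}\label{sec:basis}

\subsection{Cutting the vertices}
Let $\wt Q$ be the quiver whose vertices are the sides, with an arrow $a\colon\ts(a)\to\te(a)$ for each arrow $a$ of $Q$. Let $\wt\Lambda$ be its path algebra modulo all paths of length two. By (S2), $\Lambda$ and $\wt\Lambda$ have the same relations. Hence $M$ gives a $\wt\Lambda$-module $\wt M$, with a copy of $M_x$ on both sides of $x$ and with the same maps $M_a$. Moreover, the cocycles for $(\wt M,\wt N)$ form the same space $Z$ as those for $(M,N)$. Put
\[
F=\bigoplus_\sigma\Hom_\kk(\wt M_\sigma,\wt N_\sigma),\qquad
\partial\colon F\to Z,\qquad(\partial f)_a=N_af_{\ts(a)}-f_{\te(a)}M_a .
\]
The kernel of $\partial$ is $K=\Hom_{\wt\Lambda}(\wt M,\wt N)$. The coboundaries over $\wt\Lambda$ are $\partial F$, while those over $\Lambda$ are $\partial\Delta$, where $\Delta=\{f\in F: f_\sigma=f_{\sigma^*}\text{ for all }\sigma\}$. The inclusions $\partial\Delta\subseteq\partial F\subseteq Z$ therefore give an exact sequence
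\begin{equation}\label{eq:sequence}
0\longrightarrow F/(\Delta+K)\xrightarrow{\ \partial\ }\Ext^1_\Lambda(M,N)\longrightarrow\Ext^1_{\wt\Lambda}(\wt M,\wt N)\longrightarrow0 .
\end{equation}

We compute the outer terms. If $i$ and $j$ are nonzero multiples of nodes of $M$ and $N$, let $[i,j]$ be the linear map which sends $i$ to $j$ and kills the other nodes. If $i$ and $j$ lie over the same vertex and $\sigma$ is one of its sides, let $[i,j]_\sigma\in F$ be this map placed at $\sigma$. Taking one choice of scalars for each pair of nodes, the $[i,j]_\sigma$ form a basis of $F$.

\begin{lemma}\label{lem:cut}\leavevmode
\begin{enumerate}
\item For each arrow $a$ and nodes $i$ of $M$ and $j$ of $N$ with $\eps(i,\ts(a))=0=\eps(j,\te(a))$, consider the \emph{arrow cocycle} whose only nonzero component is $\xi_a=[i,j]$. These cocycles give a basis of $\Ext^1_{\wt\Lambda}(\wt M,\wt N)$.
\item The space $K$ is spanned by the elements
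\begin{enumerate}[label=\textup{(K\arabic*)}]
\item $[i,j]_\sigma$, where $\eps(i,\sigma)\ge0\ge\eps(j,\sigma)$;
\item $[i,j]_{\ts(a)}+[ai,aj]_{\te(a)}$, where $ai\ne0$ and $aj\ne0$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
At most one edge meets a node on a given side, so cutting breaks the diagram into single edges and isolated points. Thus $\wt M$ is the direct sum of a two-dimensional module $P_a$ for each edge labelled $a$, and a simple module $S_\sigma$ for each $(i,\sigma)$ with $\eps(i,\sigma)=0$. The same holds for $\wt N$.

(1) By (S1), $P_a$ is the projective $\wt\Lambda$-module at $\ts(a)$ and the injective one at $\te(a)$. So only the simple summands contribute to $\Ext^1$, and $\Ext^1_{\wt\Lambda}(S_\sigma,S_\tau)$ has the arrows $\sigma\to\tau$ as a basis.

(2) The summands are uniserial of length at most two. So the homomorphisms between two of them are spanned by the map from the top of the first to the socle of the second, if these are isomorphic, and by an isomorphism $P_a\to P_a$, if both are $P_a$. These maps are (K1) and (K2) respectively.
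\end{proof}

\subsection{The graph of pairs}
Let $\Gamma$ be the following graph. Its vertices are the \emph{pairs} $p=(i,j)$ of a node of $M$ and a node of $N$ over the same vertex of $Q$. For each of the two sides $\sigma$ of that vertex, exactly one of the following holds.
\begin{itemize}
\item $\eps(i,\sigma)=\eps(j,\sigma)\ne0$. By (S1), the edges meeting $i$ and $j$ on this side have the same label. They arrive at a pair $p'$ on some side $\tau$, and we \emph{link} $(p,\sigma)$ to $(p',\tau)$ by an edge of $\Gamma$.
\item $\eps(i,\sigma)\ge0\ge\eps(j,\sigma)$. We call $(p,\sigma)$ a \emph{dead end}.
\item $\eps(i,\sigma)<\eps(j,\sigma)$. We call $(p,\sigma)$ a \emph{live end}.
\end{itemize}
Each pair has two sides, so each component of $\Gamma$ is a cycle, or a path with two ends. A path may consist of a single pair.

We \emph{traverse} a component by listing its pairs $p_r=(i_r,j_r)$, for $0\le r\le n$, with sides $\sigma_r$ such that $(p_r,\sigma_r)$ is linked to $(p_{r+1},\sigma_{r+1}^*)$. The ends of a path are then $(p_0,\sigma_0^*)$ and $(p_n,\sigma_n)$. For a cycle we stop on returning to the first pair. We always scale $i_r$ and $j_r$, one step at a time, so that both edges between $p_r$ and $p_{r+1}$ have coefficient $1$. A node which is visited twice may receive two different scalings.

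\begin{lemma}\label{lem:components}\leavevmode
\begin{enumerate}
\item The paths in $\Gamma$ with two live ends correspond bijectively to the overlaps.
\item The graph $\Gamma$ has exactly one cycle if $M$ and $N$ are band modules with $b=c$ up to rotation and inversion, and none otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
A traversal leaves each pair on the side opposite to the one on which it arrived. So it runs through both diagrams without turning back, and reads the same string $m$ in each.

(1) An end $((i,j),\sigma)$ is live exactly when, on the side $\sigma$, the edge at $i$ enters $i$ if it exists, the edge at $j$ leaves $j$ if it exists, and at least one of them exists. At the two ends of a path these edges are $A,C$ and $B,D$, and we obtain Definition~\ref{def:extensions}(2). Conversely, an overlap links the pairs along $m$, with $A,C$ on the outer side at one end and $B,D$ on the outer side at the other. When $m$ is trivial, this last statement is condition (ii).

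(2) Along a cycle, $m$ is a power both of $b$ and of $c$, after rotation and inversion. As bands are not proper powers, $b=c$, and the cycle matches the two diagrams node by node. Conversely, such a matching is a cycle. It is unique, because the diagram of a band has no nontrivial symmetry. A rotation would make the band a proper power, and a reflection would either reverse an edge or produce a subword $a\bar a$ or $\bar aa$.
\end{proof}

\begin{proposition}\label{prop:basis}
The classes of the following cocycles form a basis of $\Ext^1_\Lambda(M,N)$:
\begin{enumerate}
\item the arrow cocycles, which occur only if $M$ and $N$ are string modules;
\item for each overlap, $\partial[i,j]_\sigma$, where $((i,j),\sigma)$ is the live end at the left of $m$;
\item if $M=N=B(b,\mu)$, one further cocycle $\partial[i,i]_\sigma$, for any node $i$ and side $\sigma$.
\end{enumerate}
\end{proposition}

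\begin{proof}
By \eqref{eq:sequence} and Lemma~\ref{lem:cut}(1), it remains to find a basis of $F/(\Delta+K)$. By Lemma~\ref{lem:cut}(2), this space has generators $[p]_\sigma$ and relations
\[
[p]_\sigma=-[p]_{\sigma^*}\ \text{ for each pair},\qquad
[p]_\sigma=-[p']_\tau\ \text{ for each link},\qquad
[p]_\sigma=0\ \text{ for each dead end},
\]
where linked pairs are scaled as in a traversal. It is therefore a direct sum over the components of $\Gamma$. Along a traversal, the first two kinds of relation amount to
\[
[p_0]_{\sigma_0}=[p_1]_{\sigma_1}=\dots=[p_n]_{\sigma_n}.
\]
So a path contributes one dimension if both of its ends are live, and nothing otherwise. For a cycle we may take $b=c$, and traversing it in the direction of $b$ gives $p_n=(\lambda i_0,\mu j_0)$. The one remaining relation is then $[p_0]_{\sigma_0}=\mu\lambda^{-1}[p_0]_{\sigma_0}$. So the cycle contributes one dimension if $\lambda=\mu$, and nothing otherwise. Now apply Lemma~\ref{lem:components}.
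\end{proof}

\section{Extensions between string modules}\label{sec:strings}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We show that the extensions in Definition~\ref{def:extensions} have the cocycles in Proposition~\ref{prop:basis}.

The condition $\eps(i,\ts(a))=0=\eps(j,\te(a))$ says that $i$ and $j$ are end nodes and that joining them by an edge labelled $a$ gives a string $wav$. For the corresponding arrow cocycle $\xi$, the extension $E_\xi$ is the arrow extension.

For an overlap, let $((i,j),\sigma)$ be the live end at the left of $m$. Define a linear section $\rho$ of \eqref{eq:overlap} by sending the nodes of $mAv_R$ to their copies in $M(u)$, and the other nodes of $v$ to minus their copies in $M(u')$. This section commutes with the arrows except along the edges $D$ and $B$, when these exist. Identifying $M(w)$ with its image in \eqref{eq:overlap}, and writing $i'$ for the node with $Bi'=i$, we have
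\[
D\rho(i)-\rho(Di)=Dj,\qquad B\rho(i')-\rho(Bi')=-\iota'(j)-\iota(j)=-j .
\]
So the cocycle of \eqref{eq:overlap} is $\partial[i,j]_\sigma$.
\end{proof}

\section{Extensions involving a band module}\label{sec:bands}

In view of Proposition~\ref{prop:basis}, all that remains is to identify the modules $E_\xi$ for $\xi=\partial[p]_\sigma$.

\subsection{Regluing}
Let $V=M\oplus N$. For $g\in\prod_\sigma\GL(\wt V_\sigma)$, let $V^g$ have the same spaces as $V$, with $a$ acting by $g_{\te(a)}^{-1}V_a\,g_{\ts(a)}$. By (S2) this is a $\Lambda$-module, and $(V^g)^h=V^{gh}$. Two facts are immediate from the definition.
\begin{enumerate}[label=(R\arabic*)]
\item If $h$ is an automorphism of the $\wt\Lambda$-module $\wt V$, then $V^{hg}=V^g$.
\item If $h_\sigma=h_{\sigma^*}$ for all $\sigma$, then $V^{gh}\cong V^g$.
\end{enumerate}
Given a pair $p=(i,j)$, a side $\sigma$ and $G\in\GL_2(\kk)$, let $G_{p,\sigma}$ act by $G$ on the plane in $\wt V_\sigma$ with ordered basis $i,j$, and as the identity on all other nodes and sides. Write $V(p,\sigma,G)$ for the resulting module $V^{G_{p,\sigma}}$. We need the matrices
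\[
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
U=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad
W=ULU=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
If $f=[p]_\sigma$, then $L_{p,\sigma}=1+f$ and $(1-f)V_a(1+f)=V_a+(\partial f)_a$, because $f$ maps $M$ to $N$ and kills $N$. Hence
\begin{equation}\label{eq:middle}
E_\xi=V(p,\sigma,L)\qquad\text{for }\xi=\partial[p]_\sigma .
\end{equation}
On the other hand, $W$ sends $i$ to $j$ and $j$ to $-i$. So $V(p,\sigma,W)$ is again given by a diagram: the edge which met $j$ on the side $\sigma$ is moved to $i$, and the edge which met $i$ on that side is moved to $j$ and multiplied by $-1$.

\begin{lemma}\label{lem:slide}
If $(p,\sigma)$ is an end of a path in $\Gamma$ with two live ends, then $V(p,\sigma,L)\cong V(p,\sigma,W)$.
\end{lemma}

\begin{proof}
Traverse the path so that $(p,\sigma)=(p_n,\sigma_n)$. For every $G\in\GL_2(\kk)$ we have the following three moves.
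\begin{enumerate}[label=(\alph*)]
\item $V(p_r,\sigma_r,G)\cong V(p_r,\sigma_r^*,G^{-1})$. This is (R2), with $h$ acting by $G^{-1}$ on both sides of $p_r$.
\item $V(p_r,\sigma_r,G)=V(p_{r+1},\sigma_{r+1}^*,G^{-1})$. Indeed, the two edges between $p_r$ and $p_{r+1}$ form a summand $P_a\oplus P_a$ of $\wt V$. Acting on it by $G$ gives the automorphism $G_{p_r,\sigma_r}G_{p_{r+1},\sigma_{r+1}^*}$ of $\wt V$, and (R1) applies.
\item $V(q,\tau,G)=V(q,\tau,U^{\pm1}G)$ at a live end $(q,\tau)$. Indeed, if $q=(i,j)$, then $\eps(j,\tau)\ge0\ge\eps(i,\tau)$. By (K1), with $M$ and $N$ interchanged, $[j,i]_\tau$ is a homomorphism $\wt N\to\wt M$. So $U_{q,\tau}=1-[j,i]_\tau$ is an automorphism of $\wt V$, and (R1) applies.
\end{enumerate}
Moves (a) and (b) slide a matrix from one end of the path to the other: $V(p,\sigma,G)\cong V(p_0,\sigma_0^*,G^{-1})$ for every $G$. Applying (c) once at each end, we obtain
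\[
V(p,\sigma,L)\cong V(p_0,\sigma_0^*,L^{-1})=V(p_0,\sigma_0^*,U^{-1}L^{-1})\cong V(p,\sigma,LU)=V(p,\sigma,ULU).\qedhere
\]
\end{proof}

Every module in this chain is reglued at a single pair. It therefore does not matter whether the overlap passes through the same node more than once.

\subsection{The middle terms}

\begin{proof}[Proof of Theorems~\ref{thm:B}, \ref{thm:C}, \ref{thm:D} and \ref{thm:E}]
Proposition~\ref{prop:basis} provides the bases. Consider an overlap, with live end $(p,\sigma)=((i,j),\sigma)$ at the left of $m$. By \eqref{eq:middle} and Lemma~\ref{lem:slide}, the middle term of its extension is $V(p,\sigma,W)$. The diagram of this module is obtained by moving $D$ from $j$ to $i$, and $B$ from $i$ to $j$. With our choice of rotations, $b$ is the closed walk at $j$ whose rightmost letter is $D$, and $c$ is the closed walk at $i$ whose rightmost letter is $\bar B$.

If only $N$ is a band module, then the new diagram, read from the left, follows $v_L\bar B$ to $j$, then $b$ to $i$, and then $mAv_R$. This proves Theorem~\ref{thm:B}. If only $M$ is a band module, it follows $w_LD$ to $i$, then $c$ to $j$, and then $m\bar Cw_R$. This proves Theorem~\ref{thm:C}.

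If both are band modules, the two cycles merge into one cycle with word $bc$. It carries the scalars of both cycles and one extra sign, so its monodromy is $-\lambda\mu$. Write $bc=d^t$ with $d$ a band. Collecting the $t$ nodes which lie over each node of $d$ exhibits the module as $B(d,X)$, where $X$ permutes a basis of $\kk^t$ cyclically up to scalars and $X^t=-\lambda\mu$. Thus $X$ is conjugate to the companion matrix of $T^t+\lambda\mu$. If $\omega$ exists, this polynomial has the distinct roots $\omega^r\sqrt[t]{-\lambda\mu}$, and $X$ is diagonalisable. This proves Theorem~\ref{thm:D} and accounts for the overlaps in Theorem~\ref{thm:E}.

Finally, let $M=N=B(b,\mu)$ and consider $\xi=\partial[i,i]_\sigma$, choosing $i$ and $\sigma$ with $\eps(i,\sigma)=1$. By \eqref{eq:middle}, $E_\xi$ is obtained from $M\oplus M$ by composing the map on one edge with $L$. Its monodromy is $\mu L^{\pm1}$, which is conjugate to $J_2(\mu)$, and at each node $N$ is the invariant line. So $E_\xi$ is the image under $B(b,-)$ of a non-split self-extension of the $\kk[T,T^{-1}]$-module $\kk[T,T^{-1}]/(T-\mu)$. By \cite[\S3]{BR}, this image is the Auslander--Reiten sequence ending at $B(b,\mu)$.
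\end{proof}

We end with an example in which $t>1$.

\begin{example}\label{ex:square}
Let $Q$ have arrows $\alpha_1,\alpha_2\colon1\to2$ and $\beta_1,\beta_2\colon2\to3$, and let $I=(\beta_1\alpha_1,\beta_2\alpha_2)$. Put $y=\bar\beta_1\beta_2$ and $z=\alpha_1\bar\alpha_2$, and take the bands $b=yzy$ and $c=z$. There is an overlap with $m$ trivial, lying between two copies of $c$ and between two copies of $b$, in which $A=\alpha_1$, $B=\alpha_2$, $C=\beta_1$ and $D=\beta_2$. Here $bc=(yz)^2$. The middle term is the sum of the two modules $B(yz,\pm\sqrt{-\lambda\mu})$ unless $\kk$ has characteristic $2$. In that case it is the indecomposable module $B(yz,J_2(\sqrt{\lambda\mu}))$.
\end{example}

\end{document}
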